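# Strong resolution of definable singularities over valued fields of characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak resolved definable strong analytic hypersurfaces over Henselian fields of equicharacteristic zero with separated analytic structure. We prove Hironaka's strong embedded resolution theorem in this category, in every codimension and every residue characteristic, uniformly in definable families. We also prove resolution theorems for definable smooth functions in polynomially bounded Hensel minimal fields, with no analytic structure assumed. Finally, for the classical analytic structures, we show that definable smooth functions are automatically strong analytic.

## 1. Introduction

Throughout, $K$ is a non-trivially valued field of characteristic zero, with valuation ring $K^\circ$ and maximal ideal $K^{\circ\circ}$. Suppose $K$ has a separated analytic structure [CL]. A definable function or manifold is *strong analytic* if it is analytic in every elementary extension of $K$ [N1].

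### Previous results

The classical theorems [H, BM1, Te] apply to analytic germs, and to polydiscs whose rings of functions are excellent. A definable manifold need not be covered by finitely many such polydiscs. Even the ring of analytic functions on $(K^\circ)^m\times(K^{\circ\circ})^n$ is not known to be Noetherian in general.

In residue characteristic zero, Nowak [N1] proved definable resolution of strong analytic **hypersurfaces**, and principalization of ideals. He remarked that the full version of resolution "seems to be unavailable in the definable settings". He extended his results to Hensel minimal expansions of analytic structures in [N2, §9], and discussed their uniformity in models in [N3, §3]. To my knowledge these are the best previous results. Their desingularization theorems all assume codimension one, residue characteristic zero and strong analyticity.

### New results

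Let $M$ be a definable manifold. Let $I$ be an ideal sheaf generated by finitely many definable functions, and let $X$ be the subspace it defines. A point $a\in X$ is *singular* if $I_a$ is not generated by part of a coordinate system.

For a sequence of blow-ups $\sigma:M_\ell\to\dots\to M_0=M$, write $C_j\subset M_j$ for the centres and $X_j$ for the strict transforms. Write $E_j$ for the collection of exceptional hypersurfaces in $M_j$, and $|E_j|$ for their union.

**Theorem A.** *Let $K$ have a separated analytic structure, any residue characteristic, and arbitrary additional first-order structure. Let $M$ and the generators of $I$ be strong analytic. There is a finite sequence of blow-ups along closed strong analytic submanifolds such that:*

1. *each $X_j$ is defined by finitely many strong analytic functions, $X_j$ is normally flat along $C_j$, and $C_j$ has normal crossings with $E_j$;*
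2. *either $C_j\subset\operatorname{Sing}X_j$, or $X_j$ is nonsingular and $C_j\subset X_j\cap|E_j|$;*
3. *$X_\ell$ is nonsingular (possibly empty) and transverse to $E_\ell$.*

The next theorem removes analyticity. Smoothness, in the usual sense of difference quotients, and polynomial boundedness are defined in §7. Every field with separated analytic structure, in its analytic language, satisfies the hypotheses.

**Theorem B.** *Let $K$ be 1-h-minimal and polynomially bounded, of any residue characteristic. Then a definable smooth germ with zero Taylor series is zero. If $M$ and the generators of $I$ are definable and smooth, the following hold in the definable smooth category, with all centres having normal crossings with the exceptional hypersurfaces.*

* *(a) If $I$ is principal, the conclusions of Theorem A hold.*
* *(b) If no stalk of $I$ is zero, finitely many blow-ups make its pull-back a monomial in the exceptional hypersurfaces. Each centre lies in the locus of maximal order of the weak transform.*
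* *(c) For arbitrary $I$, finitely many blow-ups with centres over $\operatorname{Sing}X$ make the closure of $\sigma^{-1}(X\setminus\operatorname{Sing}X)$ a submanifold transverse to $E_\ell$.*

Call a separated Weierstrass system *classical* if it is a system $A\langle\xi\rangle[[\rho]]$ of [CLR] or a Lipshitz–Robinson system [LR]. These give the subanalytic structures on $\mathbb Q_p$, $\mathbb C_p$ and $k((t))$.

**Theorem C.** *Let $K$ have a classical analytic structure, in its analytic language with constants. For every definable family of functions on open sets there is an integer $k$ such that, in every model, a member which is $C^k$ near a point is analytic at that point. Consequently, "smooth", "analytic" and "strong analytic" coincide for definable functions and manifolds, and Theorem A holds for all definable smooth data.*

All our resolutions are definable over the same parameters as the data. They are uniform in definable families, so the number of blow-ups is bounded in each family. Unlike the centres in [N1], ours depend on choices, and we make no claim of functoriality.

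### Method and credit

Section 3 follows the marked-ideal induction of Hironaka, Villamayor, Bierstone–Milman and Włodarczyk; see [BM2, Ko]. Clopen partitions, which Nowak also uses, replace all gluing arguments.

Presenting the Hilbert–Samuel function by a standard basis is due to Hironaka, Bennett, Giraud and Bierstone–Milman; see [BM1, Ch. III] and [W]. The main point here is to construct such a presentation definably, without choosing points or Weierstrass neighbourhoods (Proposition 4.4 and Lemma 5.3).

The first assertion of Theorem B and Theorem C are valued-field analogues of theorems of Miller [Mi] and Tamm [Ta].

## 2. The framework

Let $\mathcal L$ be the language of $K$, and let $L$ be an $|\mathcal L|^+$-saturated elementary extension. *Definable* means definable without parameters; any desired constants may be put in $\mathcal L$. *Small* means of cardinality at most $|\mathcal L|$. By saturation, a cover of a definable set by definable sets has a finite subcover.

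Fix $L$-algebras $\mathcal O_n$ of germs at $0\in L^n$ of continuous functions, containing the coordinates, with the following properties.

* **(C1)** They are closed under composition. If $f\in\mathcal O_n$, then $f(a+\cdot)\in\mathcal O_n$ for all $a$ near $0$.
* **(C2)** A germ vanishing on $\{x_n=0\}$ is divisible by $x_n$.

Dividing $f(x+te_i)-f(x)$ by $t$ shows that $\mathcal O_n$ is closed under partial derivatives. Repeated division gives Taylor's formula
$$f(y,u)\equiv\sum_{|\beta|<d}\partial_y^\beta f(0,u)\,y^\beta/\beta!\pmod{(y)^d}.\tag{2.1}$$
We also assume:

* **(C3)** The inverse function theorem holds in the class $\mathcal O$.
* **(Q)** A germ with zero Taylor series is zero.

Thus $\mathcal O_n$ is a local domain with completion $L[[x]]$. In §§4–5 only, we add:

* **(N)** Each $\mathcal O_n$ is Noetherian, and is a union of definable families of germs.

A *manifold* is a definable set $M\subset T\times L^p$ which is locally the graph of a map of class $\mathcal O$ over an open subset of a coordinate subspace of $L^p$. Here $T$ is a definable set with the **discrete** topology, so definable families are included in everything below. A *ball* is a set $\{t\}\times B$, with $B$ an open ball in $L^p$. The dimension of $M$ is definable and locally constant, so we may assume it constant.

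An *$\mathcal O$-function* is a definable function whose germs are all of class $\mathcal O$. The ring of all germs of class $\mathcal O$ at $a\in M$ is $\mathcal O_a$, with maximal ideal $\mathfrak m_a$. An *ideal* is an ideal sheaf generated by finitely many $\mathcal O$-functions.

*Coordinates* on a definable open set are $\mathcal O$-functions forming a chart near each of its points. They need not be globally injective. The locus where given $\mathcal O$-functions are coordinates is definable and open. Partial derivatives of $\mathcal O$-functions are $\mathcal O$-functions, since limits are definable.

**Lemma 2.1.** *Every cover of $M$ by definable open sets is refined by a finite partition into definable clopen sets.*

*Proof.* Take a finite subcover $U_1,\dots,U_m$. Let $R_i(a)$ be the set of radii $\gamma$ with $B(a,\gamma)\cap M\subset U_i$. These sets are initial segments of the value group. Let $i(a)$ be the least index for which $R_i(a)$ is largest. Then $a\in U_{i(a)}$.

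Choose $\gamma$ in this largest segment and in none of the strictly smaller ones. For $b\in B(a,\gamma)\cap M$, the balls of radius at least $\gamma$ about $a$ and $b$ coincide. Hence $i(b)=i(a)$. The fibres of $i$ form the partition. ∎

**Lemma 2.2.** *Let $N\subset M$ be a closed submanifold. Let $w$ be $\mathcal O$-functions on $M$ restricting to coordinates on $N$. On a definable neighbourhood of $N$ there is a definable retraction $\pi$ onto $N$, of class $\mathcal O$, with $w\circ\pi=w$.*

*Proof.* Consider the points $b$ lying in a ball $B$ such that $w$ is injective on $N\cap B$ and $w(b)\in w(N\cap B)$. They form a definable open set containing $N$. Put $\pi(b)=(w|_{N\cap B})^{-1}(w(b))$. This is independent of $B$, because the balls containing $b$ are nested. ∎

If $x_i$ are the ambient coordinates, the functions $x_i-x_i\circ\pi$ generate the ideal $I_N$ along $N$. So each point of $N$ has a definable neighbourhood with coordinates in which $N$ is a coordinate subspace.

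To blow up a closed submanifold $C$, partition $M$ into clopen pieces $U$ on which $C$ is empty or a coordinate subspace $\{y_1=\dots=y_c=0\}$. Then use the usual construction in $U\times\mathbb P^{c-1}$. The result is a manifold, since $\mathbb P^{c-1}(L)$ is a finite disjoint union of clopen polydiscs. If $c=0$, the blow-up deletes $U$. We write $\theta$ for a local equation of the exceptional hypersurface. The *strict transform* of an ideal is the stalkwise $\theta$-saturation of its pull-back.

A *boundary* $E$ is a finite collection of closed smooth hypersurfaces such that, at each point, the equations of the members through that point have independent differentials. A submanifold $C$ has *normal crossings* with $E$ if, at each $a\in C$, the equations of the members through $a$ that do not contain the germ $C_a$ have independent differentials on $C$. It is *transverse* to $E$ if, moreover, no member contains a germ of $C$.

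After blowing up a centre having normal crossings with $E$, the strict transforms of the members and the exceptional hypersurface form the new boundary. We may split members into finitely many clopen pieces without affecting these notions.

By (Q), the set where an ideal has zero stalk is clopen. Its complement is covered by the definable sets $\{\operatorname{ord}\le k\}$. So **the order of an ideal is bounded where it is finite**.

## 3. Marked ideals

A *marked ideal* $\mathcal G$ is a finite collection of pairs $(J,d)$, with $J$ an ideal and $d\ge1$. Its *cosupport* is the set where $\operatorname{ord}J\ge d$ for every pair. This is the zero set of the ideal
$$\mathcal D(\mathcal G)=\big(\partial^\gamma f:\ (J,d)\in\mathcal G,\ f\in J,\ |\gamma|<d\big).$$

If a centre $C$ lies in the cosupport, then $J\subset I_C^d$ by (2.1). The *transform* $\mathcal G'$ consists of the pairs $(\theta^{-d}J\mathcal O_{M'},d)$. A *resolution* relative to $E$ is a finite sequence of such blow-ups, with centres having normal crossings with the successive boundaries, which ends with empty cosupport.

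A marked ideal can be split into principal pairs. It can also be merged into the single pair $(\sum J^{e/d},e)$, where $e$ is a common multiple of the marks. Both operations preserve cosupports and commute with transforms. Resolutions restrict to definable open sets. Resolutions on the pieces of a finite clopen partition can be performed one after another.

In a chart of the blow-up, $\theta\partial$ lifts to a regular derivation for every vector field $\partial$ on $M$. If $f=\theta^df'$, then $\partial f=\theta^{d-1}\big(d\,\partial(\theta)f'+\theta\partial f'\big)$. Iterating gives Giraud's inclusion
$$\theta^{-1}\mathcal D(\mathcal G)\mathcal O_{M'}\subset\mathcal D(\mathcal G').\tag{3.1}$$
Also, if $f\in I_C^d$ has order exactly $d$ at $a\in C$, then $f'$ restricts to a nonzero polynomial of degree at most $d$ on each affine chart of the fibre over $a$. Hence
$$\operatorname{ord}_{a'}f'\le d\quad\text{for all $a'$ over $a$.}\tag{3.2}$$

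**Theorem 3.1.** *Every marked ideal has a resolution relative to any boundary.*

The proof is by induction on dimension, using the following lemma.

**Lemma 3.2.** *Let $N\subset M$ be a closed submanifold, with strict transforms $N_j$, and let $E$ be a boundary on $M$. Assume Theorem 3.1 in dimensions at most $\dim N$.*

* *(a) Every marked ideal $\mathcal H$ on $N$ has a resolution whose centres, regarded in $M_j$, have normal crossings with $E_j$.*
* *(b) Finitely many blow-ups, with centres in $N_j\cap|E_j|$ having normal crossings with $E_j$, make the strict transform of $N$ transverse to the boundary.*

*Proof.* Call the strict transforms of members of $E$ *old*, and the other boundary members *new*. The new ones will be transverse to $N_j$, so they cut out a boundary on $N_j$.

List the subsets $\Lambda\subset E$ in order of decreasing size. For each in turn, add to the current transform of $\mathcal H$ the pairs $(I_Y|_{N_j},1)$, where $Y$ runs over the old hypersurfaces indexed by $\Lambda$. Resolve this marked ideal on $N_j$ relative to the new boundary. The added pairs transform into the corresponding pairs for the strict transforms of the $Y$.

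Each centre lies in the old hypersurfaces indexed by $\Lambda$. It misses the other old ones, because larger subsets have already been treated. It has normal crossings with the new ones, and hence with all of $E_j$. In the blow-up charts, the equations of the new hypersurfaces restrict to those of the transformed boundary on $N_{j+1}$. So transversality persists.

The last step, $\Lambda=\emptyset$, resolves $\mathcal H$. For (b), take $\mathcal H=\emptyset$ and omit the last step. The final transform of $N$ then misses all old hypersurfaces. ∎

*Proof of Theorem 3.1.* First blow up the clopen set where all the ideals of $\mathcal G$ are zero. This settles dimension $0$.

**Case 1: at each point of the cosupport, some pair has order equal to its mark.** At such a point, some derivative $z\in\mathcal D(\mathcal G)$ of a generator has order one. By Lemma 2.1 we may assume that $(z,w)$ are coordinates on $M$. We also assume that all pairs are principal. Put $N=\{z=0\}$ and
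$$\mathcal H=\{(\partial_z^qf|_N,\ d-q):\ (f,d)\in\mathcal G,\ 0\le q<d\}.$$

Two properties persist under blow-ups with centres in the cosupport. First, $I_N\subset\mathcal D(\mathcal G)$, by (3.1). Second, in suitable local coordinates along $N$, the generators of $\mathcal H$ are, up to units, the coefficients $c_q(w)$ of $z^q$ in the generators $f$ of $\mathcal G$. Indeed, at a point of $N'$ we can take $\theta$ to be a function of $w$ and $z'=z/\theta$. Then
$$f/\theta^d\equiv\sum_{q<d}(c_q/\theta^{d-q})\,z'^q\pmod{z'^d}.$$
So the two cosupports agree at every stage, and Lemma 3.2(a) gives a resolution.

**Case 2: a single pair $(J,d)$.** We keep a factorization $J=J_0\prod_{Y\in E}I_Y^{m_Y}$ with $m_Y\in\mathbb N$, starting with $J_0=J$. Let $e$ be the maximal order of $J_0$ on the cosupport of $(J,d)$.

Suppose $e>0$. Resolve $\{(J,d),(J_0,e)\}$ by Case 1. By (3.2), $J_0$ has order exactly $e$ at every point of every centre $C$. The factorization persists, and the exceptional hypersurface receives the exponent
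$$\sum_{Y\supset C_a}m_Y+e-d$$
over $a\in C$. This is locally constant on $C$. It is nonnegative, as one sees at nearby points of $C$ outside the other members of $E$. Split the exceptional hypersurface according to this exponent. At the end, $e$ has decreased or the cosupport is empty.

Suppose $e=0$. The cosupport is the union of the nonempty intersections $\bigcap_{Y\in\Lambda}Y$ with $m_\Lambda:=\sum_{Y\in\Lambda}m_Y\ge d$. Among these $\Lambda$, consider those of least size. Choose one of them with $m_\Lambda$ largest, and blow up its intersection.

By minimality, the new exponent $m_\Lambda-d$ is smaller than $m_Y$ for each $Y\in\Lambda$. The strict transforms of the members of $\Lambda$ have no common point. So a set of hypersurfaces with a common point which contains the new one omits some $Y\in\Lambda$. Replacing the new one by $Y$ gives a set with a common point before the blow-up, of the same size and larger weight.

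Thus the least size cannot decrease, and it is at most $\dim M$. While it stays constant, the largest weight decreases, or stays the same and is attained by fewer sets. The process terminates. ∎

**Corollary 3.3.** *Statements (a)–(c) of Theorem B hold in any class satisfying (C1)–(C3) and (Q).*

*Proof.* (b) Let $e$ be the maximal order of $I$. Resolve $(I,e)$, replace $I$ by its transform, and repeat. By (3.2), each centre lies in the locus of order exactly $e$, so the transforms are the weak transforms.

(a) Work on the clopen set where $I\ne0$, and proceed as in (b) while $e\ge2$. The germ $\theta$ is prime by (Q), and does not divide the transformed equation. So weak and strict transforms agree. For a hypersurface, equimultiplicity along the centre gives normal flatness. When $e\le1$ the transform is nonsingular, and Lemma 3.2(b) finishes the proof.

(c) Let $J$ be an ideal on a closed submanifold $N\subset M$, and let $E$ be a boundary on $M$. We prove the following by induction on $\dim N$. After blow-ups with centres over $\operatorname{Sing}V(J)\cup|E|$, there is a closed submanifold $X'\subset N'$, transverse to $E'$, whose ideal agrees off $|E'|$ with the pull-back of $J$.

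By Lemma 2.1, assume that $J=0$ or that $J$ has finite order everywhere. In the first case use Lemma 3.2(b). In the second, while the maximal order $e$ is at least $2$, resolve $(J,e)$ by Lemma 3.2(a) and replace $J$ by its transform. The transform agrees with the pull-back off the boundary, so the centres lie over the allowed set. When $e\le1$, partition again so that either $J=(1)$, or $J$ contains the ideal of a smooth hypersurface $N_1\subset N$. Take $X'=\emptyset$ in the former case, and apply induction to $J|_{N_1}$ in the latter.

Now take $N=M$, $J=I$ and $E=\emptyset$. Then $X'\setminus|E'|=\sigma^{-1}(X\setminus\operatorname{Sing}X)$, and this set is dense in $X'$ by transversality. ∎

## 4. The Hilbert–Samuel function

Assume (N) in this section and the next, and let $n=\dim M$. Put
$$H_a(k)=\dim_L\mathcal O_a/(I_a+\mathfrak m_a^{k+1}).$$
These functions are ordered pointwise. A *standard basis* of $I_a$ is a list $f_1,\dots,f_s\in I_a$ whose initial forms $\phi_i$ generate the ideal $\operatorname{in}(I_a)$ of initial forms. We write $d_i=\deg\phi_i$ and $\mathcal D(f)=(\partial^\gamma f_i:|\gamma|<d_i)$.

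The next three lemmas are classical. We include proofs in the form we need.

**Lemma 4.1.** *Let $(y,u)$ be local coordinates centred at $a$, and put $P=(y)$. Suppose that $f_i\in P^{d_i}$ form a standard basis. Then*
$$I_a\cap P^e=\sum_iP^{e-d_i}f_i\qquad(e\ge0),$$
*where $P^j=\mathcal O_a$ for $j\le0$. Moreover, $\mathcal O_a/I_a$ is normally flat along $P$.*

*Proof.* By faithful flatness we may work in $L[[y,u]]$. The $\phi_i$ lie in $L[y]$. Choose a graded complement $W$ of $(\phi_i)$ in $L[y]$, and put $\mathcal W_e=\prod_{k\ge e}W_k\otimes L[[u]]$. The initial form of a nonzero element of $\mathcal W_0$ lies in $W\otimes L[u]$. Hence $\mathcal W_0\cap I_a=0$.

The part of $f_i$ of degree $d_i$ in $y$ reduces to $\phi_i$ modulo $(u)$. Nakayama's lemma in each $y$-degree, followed by successive approximation, gives
$$P^e=\sum_iP^{e-d_i}f_i+\mathcal W_e.$$
The formula follows. The graded pieces of the quotient along $P$ are the free modules $W_e\otimes L[[u]]$. ∎

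Taking $P=\mathfrak m_a$ and $e=0$ shows that every standard basis generates $I_a$.

**Lemma 4.2.** *In this situation, blow up $\{y=0\}$. Let $a'$ be a point over $a$, represented by a tangent vector $v$ at $a$. The strict transform at $a'$ is generated by the $f_i'=f_i/\theta^{d_i}$, and $H_{a'}\le H_a$. If equality holds, then $\operatorname{in}(I_a)$ is stable under $\partial_v$.*

*Proof.* In $\mathcal O_a[P/\theta]$, the saturation consists of the elements $g/\theta^e$ with $g\in I_a\cap P^e$. By Lemma 4.1 it is generated by the $f_i'$. The Noetherian ring $\mathcal O_{a'}$ has the same completion as the localization of $\mathcal O_a[P/\theta]$ at $a'$, so it is flat over that ring. Saturation commutes with flat extension, which proves the first assertion.

Let $y=(y_1,\dots,y_c)$. Since $\operatorname{in}(I_a)$ is stable under $\partial/\partial u$, we may assume after a linear change that $v=\partial/\partial y_1$. Coordinates at $a'$ are $\theta=y_1$, $y'=(y_2/y_1,\dots,y_c/y_1)$ and $u$. We have
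$$f_i'\equiv\phi_i(1,y')\pmod{(\theta,u)}.\tag{4.1}$$
Setting $y_1=1$ gives surjections
$$(L[y]/(\phi_i))_k\longrightarrow L[y']/\big((\phi_i(1,y'))+(y')^{k+1}\big).\tag{4.2}$$
Let $h(k)$ and $\bar h(k)$ be the dimensions of the source and target. Write $(\Sigma h)(k)=\sum_{j\le k}h(j)$.

For a local ring $R$ and a nonunit $t$, filtration by powers of $t$ gives $H_R\le\Sigma H_{R/t}$. Therefore
$$H_{a'}\le\Sigma^{n-c+1}\bar h\le\Sigma^{n-c+1}h=H_a.$$

If equality holds, all the maps (4.2) are bijective. Let $\phi=\phi^0(y_2,\dots,y_c)+y_1\chi$ be a form of degree $k$ in $(\phi_i)$. Then $\chi$ is killed by (4.2) in degree $k-1$. So both $\chi$ and $\phi^0$ lie in $(\phi_i)$. By induction on degree, this ideal is generated by forms not involving $y_1$. ∎

Fix coordinates $x$ on a definable open set, and generators $g_l$ of $I$. Let $\mathbf A_k$ be the matrix, in the monomial bases, of the map
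$$(q_l(h))_l\longmapsto\sum_lq_l(h)\sum_\gamma\partial^\gamma g_l\,h^\gamma/\gamma!\pmod{(h)^{k+1}}.$$
Its entries are $\mathcal O$-functions, and its cokernel at $b$ has dimension $H_b(k)$. The *critical minors at $a$* are the minors of $\mathbf A_k$ of size $1+\operatorname{rank}\mathbf A_k(a)$, for all $k$. Those of index $k$ vanish simultaneously at $b$ exactly when $H_b(k)\ge H_a(k)$.

**Lemma 4.3.** *If $f$ is a standard basis at $a\in X$, the germs of the critical minors at $a$ lie in $\mathcal D(f)$.*

*Proof.* By Krull's intersection theorem, it suffices to show that they vanish in each ring $R=\mathcal O_a/(\mathcal D(f)+\mathfrak m_a^N)$. Let $\xi\in R^n$ be the image of $x-x(a)$. Let $I_R\subset R[[h]]$ be generated by the Taylor series $g(\xi+h)$, for $g\in I_a$.

Since $\xi$ is nilpotent, $h\mapsto\xi+h$ is an automorphism of $R[[h]]$. Thus $R[[h]]/I_R\cong R\otimes_L(\widehat{\mathcal O}_a/\widehat I_a)$ is free over $R$.

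Let $W$ be a graded complement of $\operatorname{in}(I_a)$ in $L[h]$, and put $\mathcal W_e=\prod_{k\ge e}R\otimes W_k$. The map $\mathcal W_0\to R[[h]]/I_R$ is a map of free modules which is bijective modulo the nilpotent maximal ideal of $R$. So it is bijective.

By the definition of $R$, we have $f_i(\xi+h)\in(h)^{d_i}$. As in Lemma 4.1, this gives $(h)^e\subset I_R+\mathcal W_e$. So the cokernel of $\mathbf A_k$ over $R$ is $\mathcal W_0/\mathcal W_{k+1}$, which is free of rank $H_a(k)$. Hence the critical minors vanish in $R$. ∎

**Proposition 4.4.** *Only finitely many functions $H_a$ occur on $M$. Their level sets are definable, and $H_b\le H_a$ for all $b$ near $a$.*

*Proof.* We use the usual criterion: generators $f_i$ of $I_a$ form a standard basis if and only if a homogeneous generating set of the syzygies of the $\phi_i$ lifts to syzygies of the $f_i$. Here a syzygy $(q_i)$ of degree $e$ *lifts* if there are $\tilde q_i\equiv q_i$ modulo $\mathfrak m_a^{e-d_i+1}$ with $\sum\tilde q_if_i=0$.

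Necessity follows from Lemma 4.1 with $P=\mathfrak m_a$. For sufficiency, write $0\ne g=\sum q_if_i$ with $e=\min(\operatorname{ord}q_i+d_i)$ maximal. If $e<\operatorname{ord}g$, subtracting a combination of lifted syzygies increases $e$. So $e=\operatorname{ord}g$, and $\operatorname{in}(g)\in(\phi_i)$.

Fix $a\in X$ and coordinates $x$ on a definable neighbourhood. Identify each $\mathcal O_b$ with $\mathcal O_n$ using $x-x(b)$. At $a$, choose:

* a standard basis $f_i$;
* coefficients expressing the $f_i$ in terms of the $g_l$, and conversely;
* lifts of a finite generating set of syzygies of the $\phi_i$.

By (N), each of these finitely many germs belongs to a definable family of germs in $\mathcal O_n$. Let $\Theta$ be the set of points $b$ at which some members of the same families have the same properties, with the same degrees.

Then $\Theta$ is definable. Indeed, equality of germs and Taylor coefficients are definable. Generation of the syzygy module is a first-order condition on coefficients, by the standard degree bounds for Gröbner bases.

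For $b\in\Theta$, the ideal $\operatorname{in}(I_b)$ is generated by forms of degrees $d_1,\dots,d_s$. The same degree bounds leave only finitely many possibilities for $H_b$. Finitely many sets $\Theta$ cover $X$, which proves finiteness.

All comparisons between the occurring functions are therefore decided by their values at $k\le k_0$, for some $k_0$. The remaining assertions follow from the ranks of $\mathbf A_0,\dots,\mathbf A_{k_0}$. ∎

In particular, for ideals $J\subset J'$ the open set $\{b:J_b=J'_b\}$ is definable. It is the set where their Hilbert–Samuel functions agree.

## 5. Strong resolution

Let $z=(z_1,\dots,z_r)$. Let $z^{\alpha_1},\dots,z^{\alpha_s}$ be the minimal generators of a proper nonzero monomial ideal, and let $\Delta\subset\mathbb N^r$ be the set of exponents outside it. Put $d_i=|\alpha_i|$ and $D=\max d_i$.

With $n-r$ further variables $w$, call the monomials $z^\beta w^\gamma$ with $\beta\in\Delta$ *standard*. Let $H(k)$ be the number of standard monomials of degree at most $k$.

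Suppose $H_b=H$. We say that $f_1,\dots,f_s\in I_b$ are *normalized at $b$* if there are local coordinates $(z,w)$ centred at $b$ such that:

* **(P1)** $f_i\equiv z^{\alpha_i}+\sum_{\beta\in\Delta,\,|\beta|\le d_i}c_{i\beta}(w)z^\beta\pmod{(z)^{d_i+1}}$;
* **(P2)** the $z^\beta$ with $\beta\in\Delta$ span $L[z]/(\psi_1,\dots,\psi_s)$, where $\psi_i=z^{\alpha_i}+\sum_{|\beta|=d_i}c_{i\beta}(0)z^\beta$;
* **(P3)** the standard monomials span $\mathcal O_b/(I_b+\mathfrak m_b^D)$;
* **(P4)** $z_1,\dots,z_r\in\mathcal D(f)$.

These conditions are unchanged by a coordinate change in $w$ alone.

**Lemma 5.1.** *Normalized elements form a standard basis, with orders $d_i$. The standard monomials form a basis of $L[z,w]/\operatorname{in}(I_b)$.*

*Proof.* By (P3) and $H_b=H$, the standard monomials of degree less than $d_i$ form a basis of $\mathcal O_b/(I_b+\mathfrak m_b^{d_i})$. By (P1), the terms of $f_i$ of degree less than $d_i$ give a linear relation among them. So these terms vanish.

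Thus $f_i$ has order $d_i$, and its initial form satisfies $\phi_i(z,0)=\psi_i$. By (P2), the standard monomials span $L[z,w]/(\phi_i)$. This ring surjects onto $L[z,w]/\operatorname{in}(I_b)$, whose dimension in each degree is the number of standard monomials of that degree. Both claims follow. ∎

**Lemma 5.2.** *Let $f$ be normalized at $b$. Blow up a submanifold through $b$ contained in the cosupport of $\{(f_i,d_i)\}$. If $b'$ lies over $b$ and $H_{b'}=H$, then the $f_i/\theta^{d_i}$ are normalized at $b'$, for a suitable choice of $\theta$.*

*Proof.* By (P4), the centre lies in $\{z=0\}$. Write $w=(y,u)$ so that the centre is $\{z=y=0\}$. Let $v$ represent $b'$. By Lemma 4.2, $\partial_v\phi_i\in\operatorname{in}(I_b)$.

Every proper divisor of $z^{\alpha_i}$ is standard, and so is every divisor of a standard monomial. By (P1), $\partial_v\phi_i$ is therefore a combination of standard monomials. Lemma 5.1 gives $\partial_v\phi_i=0$.

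By (P4), each $z_j$ is a linear combination of the linear forms $\partial^\gamma\phi_i$ with $|\gamma|=d_i-1$. Hence $z(v)=0$, and we may assume $v=\partial/\partial y_1$.

Take $\theta=y_1$, $z'=z/\theta$ and $w'=(\theta,y_2/\theta,\dots,u)$. Since $f_i\in(z,y)^{d_i}$, condition (P1) holds with coefficients $c_{i\beta}/\theta^{d_i-|\beta|}$. Since $\phi_i$ does not involve $y_1$, (4.1) gives
$$f_i'\equiv\psi_i(z')\pmod{(w')}.$$
So (P2) is unchanged. It also follows that the $z'^\beta$ with $\beta\in\Delta$ span $\mathcal O_{b'}/(I_{b'}+(w')+\mathfrak m_{b'}^D)$. This gives (P3), by induction on powers of $(w')$. Finally, (P4) follows from (3.1). ∎

The next lemma is the key definability statement.

**Lemma 5.3.** *Let $a\in\operatorname{Sing}X$ and $S=\{b:H_b=H_a\}$. There are a definable open neighbourhood $U$ of $a$ and $\mathcal O$-functions $f_i\in I(U)$ which are normalized at every point of $S\cap U$, with the same exponents $\alpha_i$.*

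*Proof.* **Coordinates.** Choose critical minors $z_1,\dots,z_r$ whose differentials at $a$ form a basis of the span of the differentials of all critical minors. Complete them to coordinates $(z,w)$ on a definable neighbourhood $U$, and put $N=\{z=0\}$. Then $S\cap U\subset N$. At a point $b\in N$ we use the centred coordinates $(z,w-w(b))$.

Let $v\in T_aN$. All critical minors have zero derivative along $v$. So $\partial_v\mathbf A_k(a)$ maps the kernel of $\mathbf A_k(a)$ into its image, as one sees by putting $\mathbf A_k(a)$ in diagonal form.

If $g=\sum q_lg_l\in I_a$ has order $k+1$, the $k$-jets of the $q_l$ give an element of this kernel. Hence $\sum q_l\partial_vg_l$, and therefore $\partial_vg$, lies in $I_a+\mathfrak m_a^{k+1}$. Thus $\partial_v\operatorname{in}(g)\in\operatorname{in}(I_a)$. Since the characteristic is zero, $\operatorname{in}(I_a)$ is generated by a homogeneous ideal $G\subset L[z]$.

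Let $z^{\alpha_i}$ be the leading monomials of the reduced lexicographic Gröbner basis of $G$. The corresponding standard monomials form a basis of $L[z,w]/\operatorname{in}(I_a)$. So their counting function $H$ equals $H_a$, and (P3) holds at $a$. Condition (P3) is a definable open rank condition. Shrink $U$ so that it holds on $N$.

**The functions.** Form the matrix of coefficients of $z^\alpha$ in the Taylor expansions of $z^\gamma g_l$ along $N$. Its rows are indexed by $\alpha\notin\Delta$ with $|\alpha|\le D$, and its columns by $(\gamma,l)$ with $|\gamma|\le D$. Its entries are $\mathcal O$-functions on $N$. It is surjective at $a$, because the $z^\beta$ with $\beta\in\Delta$ span $\mathcal O_a/(I_a+(w-w(a))+\mathfrak m_a^{D+1})$.

Shrink $U$ so that one maximal minor has no zero on $N$, and so that the retraction $\pi$ of Lemma 2.2 is defined. Cramer's rule gives $\mathcal O$-functions $\lambda_{i\gamma l}$ on $N$ such that
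$$f_i=\sum_{\gamma,l}(\lambda_{i\gamma l}\circ\pi)\,z^\gamma g_l$$
satisfies (P1) at every point of $N$. No parameters have been introduced.

The first paragraph of the proof of Lemma 5.1 uses only (P1) and (P3). It shows that $f_i$ has order $d_i$ at $a$. Its initial form lies in $\operatorname{in}(I_a)$ and differs from $z^{\alpha_i}$ by standard monomials. So it is the corresponding element of the reduced Gröbner basis. In particular, $f$ is a standard basis at $a$.

**Condition (P4).** It holds at $a$ by Lemma 4.3. The set where $\mathcal D(f)=\mathcal D(f)+(z)$ is definable and open, by the remark after Proposition 4.4. Shrink $U$ to this set.

**Condition (P2).** This consists of infinitely many rank conditions, which the valuation lets us impose at once. Choose $\omega\in\mathbb N^r$ such that $z^{\alpha_i}$ has strictly larger $\omega$-weight than the other monomials of the $i$-th Gröbner basis element, for every $i$. Consider the points $b\in N$ for which some $t\in L^\times$ satisfies
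$$|c_{i\beta}(b)|<|t|^{\omega\cdot(\alpha_i-\beta)}\qquad\text{for all $i$ and all $\beta\in\Delta$ with $|\beta|=d_i$.}$$
They form a definable open set. It contains $a$, as one sees by taking $|t|$ large.

At such a point $b$, the form
$$t^{-\omega\cdot\alpha_i}\,\psi_i(t^{\omega_1}z_1,\dots,t^{\omega_r}z_r)$$
has coefficients in $L^\circ$ and reduces to $z^{\alpha_i}$ modulo $L^{\circ\circ}$. Nakayama's lemma over $L^\circ$, applied in each degree, gives (P2). Shrink $U$ once more. ∎

**Theorem 5.4.** *The conclusions of Theorem A hold in any class satisfying (C1)–(C3), (Q) and (N).*

*Proof.* Regularity of $\mathcal O_a/I_a$ is determined by $H_a$, and is an open condition on $X$. So $\operatorname{Sing}X$ is closed, and is a union of level sets. Suppose it is nonempty. Let $H$ be maximal among the finitely many values occurring on it, and let $S$ be its level set. By Proposition 4.4, $S$ is closed and definable. We first eliminate the value $H$.

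Apply Lemma 2.1 to $M\setminus S$ and the neighbourhoods from Lemma 5.3. Treating the clopen pieces in turn, we may assume:

> (∗) On a definable open set $U\supset S$ there is a marked ideal $\mathcal G=\{(J_i,d_i)\}$ with $J_i\subset I$. At every point of $S$, the $J_i$ are principal and have normalized generators.

By Theorem 3.1, $\mathcal G$ has a resolution relative to the current boundary. We use induction on its length. Since $S$ lies in the cosupport, length zero means $S=\emptyset$.

The set $S$ is open in the cosupport. Indeed, let $b\in S$. By Lemma 4.3, the critical minors at $b$ of index at most $k_0$ vanish on the cosupport near $b$. So the Hilbert–Samuel function there is at least $H$, and it equals $H$ by semicontinuity.

Remove the rest of the cosupport from $U$, and restrict the resolution. Its first centre $C$ is now closed in $S$, hence in $M$. Blow up $M$ along $C$.

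By Lemmas 5.1 and 4.1, $X$ is normally flat along $C$. By Lemma 4.2, the strict transform over $U$ is generated by the pull-back of $I$ and the transforms of the $J_i$. Over $M\setminus C$ it is the pull-back of $I$. By Lemma 2.1 it is therefore generated by finitely many $\mathcal O$-functions.

Lemma 4.2 also shows that the Hilbert–Samuel function does not increase. So the new level set $S'$ of $H$ is closed and lies over $S$. By Lemma 5.2, the transform of $\mathcal G$ satisfies (∗) for $S'$. It has a shorter resolution, which completes the induction.

We have replaced $H$, in the finite set of values on the singular locus, by finitely many strictly smaller values. There is no infinite strictly decreasing sequence of Hilbert–Samuel functions of quotients of $L[[x_1,\dots,x_n]]$. Indeed, each is the function of a monomial ideal, and in any infinite sequence of monomial ideals some term contains a later one [Ma]. By König's lemma, repeating the elimination terminates with a nonsingular strict transform.

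So far every centre lies in the current singular locus. Finish by applying Lemma 3.2(b) to the nonsingular strict transform. ∎

## 6. Proof of Theorem A

Let $\mathcal A=(A_{m,n})$ be the separated Weierstrass system of $K$. Let $\mathcal O_n^{\rm an}$ consist of the germs
$$x\mapsto c\,\Phi(b,x/r),\qquad\Phi\in A_{m,m'+n},\quad b\in(L^\circ)^m\times(L^{\circ\circ})^{m'},\quad c\in L,\quad r\in L^\times.$$
These are the analytic germs used by Nowak [N1; N4, §3]. For fixed $\Phi$ they form a definable family.

We use three facts from [CL, 4.5.3, 4.5.4, 4.5.7], valid in every residue characteristic. Analytic structures respect composition. A series defines the zero function exactly when its coefficients vanish. Substituting parameters from $L$ gives a separated Weierstrass system $\mathcal A(L)$, for which $L$ has an analytic structure. Together with division by the coordinates, these give (C1), (C2) and (Q).

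Weierstrass division holds for germs. To see this, suppose $f\in A_{0,n}(L)$ has order $d$ on the last axis. Write
$$f=\rho_n^d(c+\rho_ng_n)+\sum_{i<n}\rho_ig_i,\qquad c\ne0,\quad g_i\in A_{0,n}(L).$$
Choose $r_1,r_2\ne0$ with $|r_1|<|c|$ and $|r_2|<|cr_1^d|$. Then $f(r_2\rho',r_1\rho_n)/(cr_1^d)$ lies in $A_{0,n}(L)$ and is regular of degree $d$ in $\rho_n$. So division by it is available. Rückert's argument gives Noetherianity, and the case $d=1$ gives the implicit and inverse function theorems. Thus (C3) and (N) hold.

A strong analytic object is analytic at every point over $L$. Conversely, suppose a definable object is analytic at every point over $L$. By saturation, finitely many series $\Phi$ suffice to witness this. That is a first-order statement, so the object is strong analytic.

Theorem 5.4 now proves Theorem A over $L$, with no new parameters. At a point over $K$, the ideal-theoretic assertions can be checked in $K[[x]]$, and hence in its faithfully flat extension $L[[x]]$. So they hold over $K$ as well. ∎

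## 7. Proof of Theorem B

We use the calculus of [BGN]. A function on an open set $U$ is $C^0$ if it is continuous. It is $C^{k+1}$ if it is continuous and
$$f(x+tv)-f(x)=t\,f^{[1]}(x,v,t)$$
for a $C^k$ function $f^{[1]}$ on $\{(x,v,t):x,\ x+tv\in U\}$. It is *smooth* if it is $C^k$ for all $k$. These notions are local and stable under composition [BGN]. Analytic functions are smooth, by (C1) and (C2).

The function $f^{[1]}$ is unique, so it is definable from $f$. Thus being $C^k$ is first-order, and a definable function is smooth over $K$ exactly when it is smooth over $L$. Smooth manifolds also remain smooth over $L$, because countably many neighbourhoods of a point over $L$ contain a common neighbourhood.

Let $K$ be 1-h-minimal [CHR, CHRV]. We use only the following consequences; see also [AH, §§2, 4].

* The field is Henselian.
* Model-theoretic algebraic closure $\operatorname{acl}$, taken in the field sort, has the exchange property.
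* The resulting dimension satisfies $\dim(\overline Z\setminus Z)<\dim Z$ for nonempty definable $Z$.
* A definable map which is strictly differentiable at a point, with invertible derivative, has a definable continuous local inverse.

Call $K$ *polynomially bounded* if the following holds. Whenever $F=\operatorname{acl}(F)\subset L$ is small and contains an elementary substructure, and $b\in L$, each element of $\operatorname{acl}(Fb)$ is bounded in absolute value by an element of the field $F(b)$.

**Lemma 7.1.** *A field with separated analytic structure, in its analytic language with constants, is 1-h-minimal and polynomially bounded. If $F\subset L$ is a non-trivially valued substructure, then $\operatorname{acl}(F)$ is the relative algebraic closure of $F$ in $L$.*

*Proof.* Hensel minimality is proved in [CHR, §6.2] and [CHRV].

Let $\tau(x)$ be a term in one variable over $F$. By [CL, Theorem 5.5.3], there is a finite cover of $F_{\rm alg}^\circ$ by annuli on each of which, outside a finite subset of $F_{\rm alg}$, the term $\tau$ is a rational function over $F$ times a strong unit. Annuli are topologically open, and strong units are continuous with constant absolute value. This description transfers to $L_{\rm alg}$ by quantifier elimination [CL, Theorem 4.5.15]. Apply it to $\tau(1/x)$ as well.

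For $b\in L\setminus F_{\rm alg}$, it follows that $\tau(b)$ is bounded by an element of $F(b)$. It also follows that each leading-term map $x\mapsto\operatorname{rv}_N(\tau(x))$ is constant near $b$. By elimination of valued field quantifiers [CL, Theorem 6.3.7], every $F$-definable set containing $b$ contains a neighbourhood of $b$. This proves the description of $\operatorname{acl}$.

Consequently $\operatorname{acl}(Fb)$ is algebraic over the field of values $\tau(b)$. Polynomial boundedness follows. ∎

Other examples are the $T$-convexly valued fields, for $T$ a polynomially bounded o-minimal theory [CHR, §6.3]. There $\operatorname{acl}(Fb)$ is the o-minimal definable closure [DL], and a one-variable definable function is bounded by a rational function outside a finite set.

Let $\mathcal O_n^\infty$ consist of the germs of smooth functions definable with parameters in $L$. Properties (C1) and (C2) follow from the definition.

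For (C3), use (C2) to write $f(x')-f(x)=\mathbf B(x,x')(x'-x)$, with $\mathbf B$ smooth and invertible near the origin. So $f$ is strictly differentiable, and has a definable continuous local inverse $g$. The identity
$$g^{[1]}(y,v,t)=\mathbf B\big(g(y),g(y+tv)\big)^{-1}v$$
shows inductively that $g$ is smooth.

Theorem B now follows from Corollary 3.3 and the next proposition. Its proof adapts the idea of lifting residue fields from the theory of $T$-convexity [DL].

**Proposition 7.2.** *If $K$ is 1-h-minimal and polynomially bounded, then $\mathcal O^\infty$ satisfies (Q).*

*Proof.* Call a function *flat* at a point if its Taylor series there is zero. Let $f$ be smooth on a ball about $0$ and flat at $0$. Choose a small $K_0\prec L$ over which $f$ and the ball are defined. Call $a$ *infinitesimal* if $|a|<|c|$ for all $c\in K_0^\times$.

Let $g$ be a derivative of $f$, of any order. Apply (2.1) to $g(x+h)$. The Taylor remainder of order $k$ is bounded by $|c_k||h|^{k+1}$ for $(x,h)$ near $0$. By elementarity, the constant and the neighbourhood can be chosen over $K_0$. Hence, if $a,b$ are infinitesimal and $f$ is flat at $b$, then
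$$|g(a)|\le|a-b|^k\qquad\text{for all }k.\tag{7.1}$$

Suppose the germ of $f$ is nonzero. By saturation, $f$ is not flat at some infinitesimal point $a$. Choose such an $a$ with $\dim(a/K_0)$ minimal, and a derivative $g$ with $g(a)\ne0$. By (7.1) with $b=0$, the element $g(a)$ is infinitesimal. So
$$V=\{c\in L:\ |c|^k|g(a)|\le1\text{ for all }k\}$$
is a valuation ring containing $L^\circ$ and $K_0$, but not $1/g(a)$. It is Henselian, being a coarsening of $L^\circ$. Its maximal ideal is
$$\mathfrak n=\{c:\ |c|^k<|g(a)|\text{ for some }k\}.$$

We construct acl-closed fields $K_0=F_0\subset\dots\subset F_n\subset V\cap\operatorname{acl}(K_0a)$, and elements $b_j\in F_j$ with $a_j-b_j\in\mathfrak n$. There are two cases at step $j$.

* The residue of $a_j$ modulo $\mathfrak n$ is algebraic over $F_{j-1}$. It is then a simple root of its minimal polynomial. Hensel's lemma lifts it to a root $b_j\in L$, which lies in $F_{j-1}$. Put $F_j=F_{j-1}$.
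* The residue is transcendental. Then $F_{j-1}(a_j)\subset V$. By polynomial boundedness, $F_j:=\operatorname{acl}(F_{j-1}a_j)\subset V$. Put $b_j=a_j$.

The point $b=(b_1,\dots,b_n)$ is infinitesimal. Since $1/g(a)\notin V$, the field $F_n$ is a proper acl-closed subfield of $\operatorname{acl}(K_0a)$. So $\dim(b/K_0)<\dim(a/K_0)$, and by minimality $f$ is flat at $b$. Now (7.1) contradicts the fact that all coordinates of $a-b$ lie in $\mathfrak n$. ∎

## 8. Proof of Theorem C

The rings of a classical system are unions of rings of the form $R\langle\xi\rangle[[\rho]]$. They therefore have the following property, which is all we use about classical systems.

> **(S)** If $\Psi=\sum\Psi_{i\beta}(\xi,\rho)\,t^iv^\beta$ belongs to the system, with $t,v$ variables of type $\rho$, then so does $\Psi^\flat=\sum_{i\ge|\beta|}\Psi_{i\beta}(\xi,\rho)\,t^{i-|\beta|}v^\beta$.

We show that $\mathcal O_n^\infty=\mathcal O_n^{\rm an}$. Let $f$ be a smooth germ, defined over a small $K_0\prec L$. Write its Taylor series as $\hat f=\sum f_k$, with $f_k\in K_0[x]$ homogeneous of degree $k$. Choose $u\in L^{n-1}$ with $\dim(u/K_0)=n-1$. Put $F=\operatorname{acl}(K_0u)$ and $g(t)=f(t,tu)$.

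**Step 1: the Taylor series $\hat g$ is analytic over $F$.** Let $F\{t\}$ be the ring of analytic germs with parameters in $F$. By Weierstrass division, as in §6, it is a Henselian discrete valuation ring with completion $F[[t]]$. Since the characteristic is zero, it is algebraically closed in $F[[t]]$.

Choose $\tau\ne0$ infinitesimal over a small elementary substructure containing $F$. The elements $\varphi(\tau)/\tau^k$, with $\varphi\in F\{t\}$, form a field $F'$. An element of $F'\cap L^\circ$ has the form $\varphi(\tau)$ with $\varphi(0)\in F^\circ$, and similarly for $L^{\circ\circ}$. By composition, $F'$ is closed under the analytic functions, so it is a substructure.

By Lemma 7.1, $g(\tau)$ is algebraic over $F'$. Thus $\Pi(\tau,g(\tau))=0$ for some nonzero $\Pi\in F\{t\}[Y]$. By the choice of $\tau$, the zeros of the smooth function $\Pi(t,g(t))$ accumulate at $0$. So its Taylor series $\Pi(t,\hat g)$ is zero, and $\hat g\in F\{t\}$.

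Write $\hat g=c\,\Phi(b,t/r)$, with $b,c,r$ in $F$ and $\Phi=\sum\Phi_kt^k$ in $\mathcal A$. Then
$$f_k(1,u)=c\,\Phi_k(b)\,r^{-k}\qquad\text{for all }k.\tag{8.1}$$

**Step 2: the parameters vary analytically with $u$.** Let $\mathcal R$ be the ring of analytic germs $\varphi$ at $u$, over $L$, whose graph lies in some $K_0$-definable set $Z\subset L^{n-1}\times L$ with finite fibres.

Suppose $\varphi(u)=0$ but $\varphi\ne0$. Then $(u,0)$ lies in the frontier of $Z\setminus(L^{n-1}\times\{0\})$. This frontier is $K_0$-definable and has dimension less than $n-1$, contrary to the choice of $u$. So evaluation at $u$ is injective on $\mathcal R$, and $\mathcal R$ is a field.

The image of $\mathcal R$ contains $K_0$ and $u$, and is closed under the analytic functions. By the implicit function theorem it is relatively algebraically closed in $L$. By Lemma 7.1 it contains $F$.

Lift $b,c,r$ to germs in $\mathcal R$. By injectivity, every identity (8.1) holds as an identity of germs. So the analytic germ
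$$G(t,v)=c(u+v)\,\Phi\big(b(u+v),\ t/r(u+v)\big)$$
has Taylor series $\hat f(t,\,tu+tv)$.

**Step 3: blowing down.** Write $G=c'\Psi(b',t/s,v/s)$. Only monomials $t^iv^\beta$ with $i\ge|\beta|$ occur in its Taylor series. By (S),
$$c'\,\Psi^\flat(b',\ t/s,\ y/s^2)$$
is an analytic germ, and its Taylor series is $\hat f(t,\,tu+y)$. By Proposition 7.2 it equals $f(t,\,tu+y)$. Hence $f$ is analytic.

**Uniformity.** Consider a definable family of functions. If a member is $C^k$ near a point over $L$ for every $k$, then by saturation it is smooth on one neighbourhood of that point. It is therefore analytic there.

So the total domain of the family is covered by the definable sets "not $C^k$ near the point", for $k\in\mathbb N$, and "analytic at the point, witnessed by $\Phi$", for $\Phi$ in $\mathcal A$. Take a finite subcover, and let $k$ be at least as large as every index occurring in it. The covering statement is first-order, so it holds in every model. This proves Theorem C. ∎
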